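# Projective Stationary Sets and Reflection with Finitely Many Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Jech proved from Martin's Maximum that every projective stationary set $S$ contains a continuous $\in$-chain of length $\omega_1$. We show that, given any partition of $\omega_1$, the chain can be made to reflect diagonally every stationary subset of $S$ on all but finitely many pieces. It is consistent with Martin's Maximum that every finite set of exceptions occurs, so the result is optimal. We also show that Martin's Maximum does not imply $\mathrm{MA}^{+2}(\sigma\text{-closed})$.

## §0 Introduction

In [7], Feng and Jech called a set $S\subseteq[H_\kappa]^\omega$ *projective stationary* if
$$S{\restriction}A=\{N\in S\mid N\cap\omega_1\in A\}$$
is stationary for every stationary $A\subseteq\omega_1$. Their main theorem says that under Martin's Maximum (MM) every such set contains a strongly increasing continuous $\in$-chain of length $\omega_1$. They also proved that the existence of continuous $\in$-chains through all such sets is equivalent to Todorcevic's Strong Reflection Principle (SRP).

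Later work has asked how much more one chain can reflect. Suppose that the union of the chain is $M\cap H_\kappa$, where $M\prec H_\theta$. One would like every stationary set belonging to $M$ to contain stationarily many terms of the chain. This is called *diagonal* reflection, because the sets to be reflected depend on $M$.

Larson [12] derived from MM the simultaneous reflection of $\aleph_1$ stationary sets given in advance, and a diagonal principle for sets of ordinals. Cox [4] derived diagonal reflection for the projective stationary sets. Cox and Fuchs [5] combined this with SRP, making the chain run through projective stationary sets on prescribed subsets of $\omega_1$. For recent work on sets of ordinals, see Fuchs and Sakai [9]. On the other hand, Cox and Sakai [6] proved that MM does not imply diagonal reflection for all stationary sets.

Here we treat all stationary sets at once, and determine how far diagonal reflection can fail under MM.

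**Main Theorem.** *Assume MM. Let $\kappa\ge\omega_2$ be regular, let $S\subseteq[H_\kappa]^\omega$ be projective stationary, and let $\langle A_i\mid i<\omega_1\rangle$ be pairwise disjoint subsets of $\omega_1$. For every sufficiently large regular $\theta$ and every $z\in H_\theta$, there are $M\prec H_\theta$ of size $\aleph_1$ with $z\in M$, and a strongly increasing continuous $\in$-chain $\langle N_\alpha\mid\alpha<\omega_1\rangle$ through $S$ with union $M\cap H_\kappa$, with the following property. For every $T\subseteq S$ in $M$, and for all but finitely many $i<\omega_1$,*
$$T{\restriction}A_i\text{ is stationary}\iff\{\alpha\in A_i\mid N_\alpha\in T\}\text{ is stationary}.$$

Without its last sentence this is the theorem of Feng and Jech. The case in which $T$ is projective stationary already contains Cox's theorem.

Section 1 proves the Main Theorem. It is derived from a result about arbitrary posets that preserve stationary subsets of $\omega_1$.

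Section 2 gives applications. For instance, under MM the stationary subsets of $[H_\kappa]^\omega$ fall into countably many classes, each of which reflects diagonally.

Section 3 refutes two natural strengthenings. First, no restriction beyond finiteness can be placed on the set of exceptional $i$. Second, the theorem does not extend from stationary sets of models to names for stationary sets, even for $\sigma$-closed posets. Shelah [13] proved that MM implies $\mathrm{MA}^{+}(\sigma\text{-closed})$, and [6] shows that MM does not imply the version with $\aleph_1$ names. We show that it does not imply the version with two names, a fact we have not found in the literature.

Undefined terms are as in [10].

## §1 Reflection with Finitely Many Errors

Throughout, $\kappa\ge\omega_2$ is regular and $\theta$ is a sufficiently large regular cardinal. A *chain* is a continuous $\in$-increasing sequence $\langle N_\alpha\rangle$ of countable elementary submodels of $H_\kappa$. It is *strongly increasing* if $\langle N_\beta\mid\beta\le\alpha\rangle\in N_{\alpha+1}$ whenever $N_{\alpha+1}$ is defined. A chain of length $\omega_1$ satisfies $N_\alpha\cap\omega_1=\alpha$ for club many $\alpha$.

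**Definition 1.1.** Fix a chain of length $\omega_1$ and pairwise disjoint sets $A_i\subseteq\omega_1$, for $i<\omega_1$. The *trace* and the *error set* of $T\subseteq[H_\kappa]^\omega$ are
$$\operatorname{tr}(T)=\{\alpha<\omega_1\mid N_\alpha\in T\},$$
$$\operatorname{err}(T)=\{i\mid T{\restriction}A_i\text{ is stationary and }\operatorname{tr}(T)\cap A_i\text{ is not}\}.$$

In a forcing extension of $V$, an *old set* is a subset of $\omega_1$ that belongs to $V$ and is stationary in $V$. A poset is *stationary preserving* if it forces that all old sets are stationary.

**Definition 1.2.** In a forcing extension, a set $t\subseteq\omega_1$ is *full on* an old set $a$ if $t\cap b$ is stationary for every old $b\subseteq a$.

We use four known facts.

**(F1)** MM implies that $2^{\aleph_1}=\aleph_2$ and that the nonstationary ideal on $\omega_1$ is saturated [8].

**(F2)** If that ideal is saturated and $T\subseteq[H_\kappa]^\omega$ is stationary, there is a stationary $a\subseteq\omega_1$ such that $T{\restriction}b$ is stationary for every stationary $b\subseteq a$ [7, Theorem 3.1].

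**(F3)** Assume MM. If $P\in H_\theta$ is stationary preserving, $p\in P$ and $z\in H_\theta$, there are $M\prec H_\theta$ of size $\aleph_1$ with $\omega_1\cup\{P,z\}\subseteq M$ and an *$M$-generic* filter $g\subseteq P\cap M$ containing $p$. This means that $g$ meets every dense subset of $P$ in $M$. The fact is due to Woodin [16]; see also [6, §2].

**(F4)** Shooting a club through a stationary $Y\subseteq\omega_1$ by countable closed sets preserves $\omega_1$ and all stationary subsets of $Y$ [10].

In the situation of (F3), let $\bar M$ be the transitive collapse of $M$ and let $\bar g$ be the image of $g$. Then $\bar g$ is generic over $\bar M$. The collapse fixes the transitive set $M\cap H_{\omega_2}$ pointwise and sends $\omega_2$ to the ordinal $M\cap\omega_2$. Hence the old sets of $\bar M[\bar g]$ belong to $M$ and are stationary in $V$, and its club subsets of $\omega_1$ are clubs in $V$. If $\dot t\in M$ names a subset of $\omega_1$, the value of its collapse is
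$$\dot t^g=\{\alpha\mid\exists p\in g\ (p\Vdash\alpha\in\dot t)\}.$$

For stationary $S\subseteq[H_\kappa]^\omega$, let $P_S$ consist of the strongly increasing chains through $S$ of countable successor length, ordered by extension. The first lemma records what the argument of [7, Theorem 1.1] gives.

**Lemma 1.1.** *The poset $P_S$ preserves $\omega_1$ and adds a chain of length $\omega_1$ with union $H_\kappa^V$. If $T\subseteq S$, $b\subseteq\omega_1$ and $T{\restriction}b$ is stationary, then $P_S$ forces that $\operatorname{tr}(T)\cap b$ is stationary. In particular, $P_S$ is stationary preserving when $S$ is projective stationary.*

**Proof.** Given a condition $p$ and $x\in H_\kappa$, we can append to $p$ an elementary submodel in $S$ that contains $p$ and $x$.

Let $N^*\prec H_\theta$ be countable, with $S,H_\kappa,p\in N^*$ and $N=N^*\cap H_\kappa\in S$. Choose a descending sequence $\langle p_n\rangle$ of conditions in $N^*$, below $p$, that meets all dense sets in $N^*$. Then $\bigcup_np_n$ has a limit length $\rho$, and the union of its terms is $N$. So $q=\bigcup_np_n\cup\{(\rho,N)\}$ is a condition below every $p_n$. It follows that no countable sequence of ordinals is added.

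The conditions of length greater than $\alpha$ are dense, by induction on $\alpha<\omega_1$. Indeed, if this holds below $\alpha$ and we take $\alpha\in N^*$, then $\rho\ge\alpha$. Consequently we always have $\rho=N\cap\omega_1$.

Finally, given a name $\dot C$ for a club, take $\dot C\in N^*$ and $N\in T{\restriction}b$. Then $q$ forces $\rho\in\dot C\cap b\cap\operatorname{tr}(T)$. ∎

MM does not directly guarantee that a name for a stationary set is interpreted as a stationary set. We get around this by forcing the set to contain an old set modulo a club. To do so for many sets at once, we need pairwise disjoint old sets. The next two lemmas provide them.

The first is a variant of Ulam's matrix. For each countable limit ordinal $\alpha$, fix an increasing cofinal map $\ell_\alpha:\omega\to\alpha$ and an injection $\varphi_\alpha:\alpha\to\omega$. Put
$$R_{\eta,\beta}=\{\alpha>\eta\mid\alpha\text{ is a limit ordinal and }\ell_\alpha(\varphi_\alpha(\eta))=\beta\}.$$
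For fixed $\eta$, these sets are pairwise disjoint. Call $a\subseteq\omega_1$ *$\eta$-thin* if $a\cap R_{\eta,\beta}$ is stationary for only countably many $\beta$.

**Lemma 1.2.** *A stationary subset of $\omega_1$ is $\eta$-thin for only finitely many $\eta<\omega_1$.*

**Proof.** Suppose that the stationary set $a$ is $\eta$-thin for all $\eta$ in a countably infinite set $I$. Choose $\beta^*<\omega_1$ such that $a\cap R_{\eta,\beta}$ is nonstationary whenever $\eta\in I$ and $\beta\ge\beta^*$. By Fodor's lemma, for each $\eta\in I$ only nonstationarily many $\alpha\in a$ satisfy $\ell_\alpha(\varphi_\alpha(\eta))\ge\beta^*$.

So there is a limit $\alpha\in a$, above $\beta^*$ and $\sup I$, such that $\ell_\alpha$ maps $\varphi_\alpha''I$ into $\beta^*$. This is impossible, since $\varphi_\alpha''I$ is infinite and $\ell_\alpha$ is increasing and cofinal. ∎

The second uses Todorcevic's method of models as side conditions [15]. Related forcings, for functions on $\omega_1$ compared modulo finite sets, appear in Zapletal [17] and Koszmider [11].

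**Lemma 1.3.** *There is a proper poset adding a function $\pi:\omega_1\to\omega_1$ such that, for every $Z:\omega_1\to[\omega_1]^{<\omega}$ in the ground model, $\pi(i)\in Z(i)$ for only finitely many $i$.*

**Proof.** A condition is a triple $p=(s_p,F_p,\mathcal N_p)$. Here $s_p$ is a finite partial function from $\omega_1$ to $\omega_1$, $F_p$ is a finite set of functions $\omega_1\to[\omega_1]^{<\omega}$, and $\mathcal N_p$ is a finite $\in$-chain of countable elementary submodels of $H_{\omega_2}$. For $N\in\mathcal N_p$ and $i\in\operatorname{dom}s_p$ we require:

(a) if $i\in N$, then $s_p(i)\in N$;

(b) if $i\notin N$, then $s_p(i)>h(i)$ for every $h:\omega_1\to\omega_1$ in $N$.

Let $q\le p$ if each coordinate of $q$ includes that of $p$, and $s_q(i)\notin Z(i)$ for all $Z\in F_p$ and $i\in\operatorname{dom}s_q\setminus\operatorname{dom}s_p$.

Any $Z$ can be added to $F_p$. To add $i$ to $\operatorname{dom}s_p$, let $\beta$ be the supremum of the ordinals $h(i)+1$, where $h:\omega_1\to\omega_1$ belongs to a model in $\mathcal N_p$ that omits $i$. A model in $\mathcal N_p$ that contains $i$ has all those models as elements, so it contains $\beta$. We may therefore give $i$ any value $\beta+n$, with $n<\omega$, outside $\bigcup_{Z\in F_p}Z(i)$. Thus the union $\pi$ of the first coordinates of a generic filter is as required.

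To prove properness, let $N^*\prec H_\theta$ be countable and contain the poset and $p$. Put $N=N^*\cap H_{\omega_2}$ and $\delta=N\cap\omega_1$. We show that the condition $p^+=(s_p,F_p,\mathcal N_p\cup\{N\})$ is $N^*$-generic.

Let $D\in N^*$ be dense open, and let $q\le p^+$ belong to $D$. By (a),
$$q_0=(s_q{\restriction}\delta,\ F_q\cap N,\ \mathcal N_q\cap N)$$
is a condition in $N$. We have $q\le q_0$, by (b) applied to the functions $i\mapsto\sup Z(i)$ for $Z\in F_q\cap N$. Put
$$u=s_q\setminus s_{q_0},\qquad\mathcal U=\{s_r\setminus s_{q_0}\mid r\in D,\ r\le q_0\},\qquad Z^*(i)=\bigcup_{Z\in F_q}Z(i).$$
Then $u\in\mathcal U\in N$.

**Claim.** *There is $v\in\mathcal U\cap N$ such that $v(i)\notin Z^*(i)$ for all $i\in\operatorname{dom}v$.*

We may assume $u\ne\emptyset$. Using a well-ordering of $H_{\omega_2}$ in $N^*$, let $M_\varepsilon$ be the Skolem hull of $\varepsilon\cup\{\mathcal U\}$ in $H_{\omega_2}$. The club $C=\{\varepsilon<\omega_1\mid M_\varepsilon\cap\omega_1=\varepsilon\}$ belongs to $N$. By (b), $C$ meets the interval $(i,u(i)]$ for every $i\in\operatorname{dom}u$.

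Divide $a=\operatorname{dom}u\cup\operatorname{ran}u$ into blocks $a_0<\dots<a_{m-1}$, placing $\alpha<\alpha'$ in the same block exactly when $C\cap(\alpha,\alpha']=\emptyset$. Then $u(i)$ always lies in a later block than $i$. Since $\min a\ge\delta>\min C$, for each $l<m$ there is $\varepsilon_l\in C$ such that
$$a_0\cup\dots\cup a_{l-1}\subseteq\varepsilon_l\le\min a_l.$$

Let $\mathcal G_m$ consist of the sequences $b_0<\dots<b_{m-1}$ of finite subsets of $\omega_1$ such that $|b_l|=|a_l|$ for all $l$, and the increasing bijection from $a$ onto $\bigcup_lb_l$ carries $u$ to a member of $\mathcal U$. For $l<m$, put $(b_0,\dots,b_{l-1})$ in $\mathcal G_l$ if there are sets $b$ with arbitrarily large minimum below $\omega_1$ such that $(b_0,\dots,b_{l-1},b)\in\mathcal G_{l+1}$. These families are definable from $\mathcal U$ and finitely many integers. So they belong to $N$ and to every $M_\varepsilon$.

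By downward induction, $(a_0,\dots,a_{l-1})\in\mathcal G_l$. For otherwise a bound on the minima of the possible sets $b$ would lie in $M_{\varepsilon_l}$, contradicting $\min a_l\ge\varepsilon_l$. In particular, $\mathcal G_0$ contains the empty sequence.

Now choose $b_0,\dots,b_{m-1}\in N$ successively, with $(b_0,\dots,b_l)\in\mathcal G_{l+1}$ and with $\min b_l$ above the finite set
$$\delta\cap\bigcup\{Z^*(i)\mid i\in b_0\cup\dots\cup b_{l-1}\}.$$
This is possible by the elementarity of $N$. The resulting copy $v$ of $u$ proves the Claim.

Choose $r\in D\cap N^*$ with $r\le q_0$ and $s_r\setminus s_{q_0}=v$. Then $r\in N$. Let $w$ be the coordinatewise union of $r$ and $q$. Its first coordinate is a function, and its models form an $\in$-chain.

There are two new cases of (a) and (b). Points of $\operatorname{dom}u$ satisfy (b) for the models of $\mathcal N_r$, because these models are included in $N$. Points of $\operatorname{dom}s_r$ satisfy (a) for the models of $\mathcal N_q\setminus N$, because these models include $N$. So $w$ is a condition. Finally, $w\le r$ by (b) for $N$, and $w\le q$ by the Claim. ∎

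**Theorem 1.1.** *Assume MM. Let $P$ be stationary preserving, let $\langle A_i\mid i<\omega_1\rangle$ be pairwise disjoint subsets of $\omega_1$, and let $z\in H_\theta$. There are $M\prec H_\theta$ of size $\aleph_1$ with $\omega_1\cup\{P,z\}\subseteq M$, and an $M$-generic filter $g\subseteq P\cap M$, such that for every name $\dot t\in M$ for a subset of $\omega_1$ the following holds for all but finitely many $i$.*

*If some $p\in g$ forces that $\dot t$ is full on an old subset of $A_i$, then there is a stationary $e\subseteq A_i$ in $M$ such that $e\setminus\dot t^g$ is nonstationary.*

**Proof.** Let $G$ be $P$-generic. In $V[G]$, let $I$ be the set of pairs $(t,i)$ such that $t\subseteq\omega_1$ is full on some old subset of $A_i$. Choose such a subset $a(t,i)$ for each pair. Define
$$Z_t(i)=\{\eta\mid a(t,i)\text{ is }\eta\text{-thin in }V\}$$
for $(t,i)\in I$, and $Z_t(i)=\emptyset$ otherwise. By Lemma 1.2, each $Z_t(i)$ is finite.

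Collapse $\mathcal P(\omega_1)^{V[G]}$ to size $\aleph_1$ with countable conditions, and then add $\pi$ by Lemma 1.3. Call the resulting model $W$. Both steps are proper, so $t$ remains full on $a(t,i)$ in $W$. Let
$$I^*=\{(t,i)\in I\mid\pi(i)\notin Z_t(i)\}.$$
For each $t$, only finitely many pairs $(t,i)$ belong to $I\setminus I^*$.

In $W$, list $I^*$ as $\langle(t_\nu,i_\nu)\rangle$ in order type at most $\omega_1$. The set $a(t_\nu,i_\nu)$ is not $\pi(i_\nu)$-thin in $V$. We can therefore choose distinct ordinals $\beta_\nu$ recursively so that
$$e_\nu=\bigl(a(t_\nu,i_\nu)\cap R_{\pi(i_\nu),\beta_\nu}\bigr)\setminus(\nu+1)$$
is an old set. The sets $e_\nu$ are pairwise disjoint. Two of them with different indices $i_\nu$ lie in different sets $A_i$, and two with the same index $i$ lie in different sets $R_{\pi(i),\beta}$. Put
$$Y=\omega_1\setminus\bigcup_\nu(e_\nu\setminus t_\nu).$$

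We check that $Y\cap b$ is stationary for every old $b$. If some $b\cap e_\nu$ is stationary, it is an old subset of $a(t_\nu,i_\nu)$. Then $b\cap e_\nu\cap t_\nu$ is a stationary subset of $Y$. Otherwise $b\cap\bigcup_\nu e_\nu$ is nonstationary by Fodor's lemma, because $\min e_\nu>\nu$. In that case $b\setminus Y$ is nonstationary.

Shoot a club $C$ through $Y$. By (F4), the whole iteration $P^*$ is stationary preserving over $V$. It forces that, for each $t\in\mathcal P(\omega_1)^{V[G]}$ and all but finitely many $i$ with $(t,i)\in I$, there is an old $e\subseteq A_i$ such that $e\cap C\subseteq t$.

Apply (F3) to $P^*$, putting $P$, $z$ and the objects used above into $M$. Let $g^*$ be the resulting filter and $g$ its projection to $P$. The statement just forced holds in $\bar M[\bar g^*]$. By the remarks after (F4), it gives the conclusion of the theorem. ∎

**Theorem 1.2.** *The Main Theorem holds. Moreover, for each $T\subseteq S$ in $M$ and all but finitely many $i$ for which $T{\restriction}A_i$ is stationary, $\operatorname{tr}(T)$ includes, modulo a nonstationary set, a stationary subset of $A_i$ that belongs to $M$.*

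**Proof.** Apply Theorem 1.1 to $P_S$, with $z$, $S$, $H_\kappa$ and $\langle A_i\rangle$ in $M$. By Lemma 1.1, $\bigcup g$ is a strongly increasing chain through $S$ of length $\omega_1$, with union $M\cap H_\kappa$.

Let $T\subseteq S$ belong to $M$, and let $\dot t\in M$ name its trace on the generic chain. Then $\dot t^g=\operatorname{tr}(T)$. Suppose that $T{\restriction}A_i$ is stationary. By (F1) and (F2), applied to $T{\restriction}A_i$, there is a stationary $a\subseteq A_i$ such that $T{\restriction}b$ is stationary for every stationary $b\subseteq a$. By Lemma 1.1, $P_S$ forces that $\dot t$ is full on $a$. Theorem 1.1 now gives the required subset of $A_i$, with finitely many exceptions $i$.

The converse implication holds for every $i$. If $T{\restriction}A_i$ is nonstationary, there is $f:[H_\kappa]^{<\omega}\to H_\kappa$ in $M$ under which no member of $T{\restriction}A_i$ is closed. For club many $\alpha$, the model $N_\alpha$ is closed under $f$ and $N_\alpha\cap\omega_1=\alpha$. So $\operatorname{tr}(T)\cap A_i$ is nonstationary. ∎

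## §2 Some Applications

Assume MM in this section. Say that a family $\mathcal S$ of subsets of $[H_\kappa]^\omega$ *reflects diagonally* if, for all large $\theta$ and all $z\in H_\theta$, there are $M\prec H_\theta$ containing $z$ and a strongly increasing chain of length $\omega_1$ with union $M\cap H_\kappa$, such that every $T\in\mathcal S\cap M$ has stationary trace.

**Example 2.1.** Fix pairwise disjoint stationary sets $A_n$, for $n<\omega$. By Theorem 1.2 with $S=[H_\kappa]^\omega$, the family
$$\{T\mid T{\restriction}A_n\text{ is stationary for infinitely many }n\}$$
reflects diagonally. Thus Cox's hypothesis that $T{\restriction}A$ is stationary for every stationary $A$ needs to be checked only on infinitely many members of one fixed countable list.

If $E\subseteq\omega_2$ is a stationary set of ordinals of cofinality $\omega$, then $\{N\mid\sup(N\cap\omega_2)\in E\}$ is projective stationary [7, Example 2.2]. So for any $\omega_2$-sequence $\langle E_\xi\rangle$ of such sets, there is $\gamma<\omega_2$ of cofinality $\omega_1$ at which every $E_\xi$ with $\xi<\gamma$ reflects. Larson [12] showed that this statement does not follow from SRP. Hence MM cannot be replaced by SRP in the Main Theorem. ∎

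**Example 2.2.** Let $J$ be an ideal on $\omega_1$ that contains the nonstationary sets; it need not be countably complete. Call $T$ *$J$-positive* if $T{\restriction}(\omega_1\setminus A)$ is stationary for all $A\in J$. Call $J$ *dense* if every stationary set has a stationary subset in $J$.

*If $J$ is dense, then the $J$-positive sets reflect diagonally.*

By density and saturation, there is a maximal antichain $\{A_i\}\subseteq J$ of size at most $\aleph_1$. After removing nonstationary sets, we may assume that the $A_i$ are pairwise disjoint and that $\min A_i>i$. Their union contains a club.

Let $T$ be $J$-positive. For every finite $I$, the set $T{\restriction}\bigcup_{i\notin I}A_i$ is stationary. By pressing down, $T{\restriction}A_i$ is stationary for some $i\notin I$. So there are infinitely many such $i$, and Theorem 1.2 applies. Corollary 3.1 will show that density is the exact dividing line. ∎

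**Example 2.3.** *There are families $\mathcal S_n$, for $n<\omega$, each of which reflects diagonally, such that every stationary subset of $[H_\kappa]^\omega$ belongs to all but finitely many of them.*

Let $\mathcal S_n$ consist of those $T$ for which $T{\restriction}R_{n,\beta}$ is stationary for infinitely many $\beta$. It reflects diagonally, by Theorem 1.2 for the sequence $\langle R_{n,\beta}\mid\beta<\omega_1\rangle$. Given a stationary $T$, choose $a$ by (F2). Then $T\in\mathcal S_n$ whenever $a$ is not $n$-thin, and Lemma 1.2 finishes the proof. ∎

**Example 2.4.** Theorem 1.1 also strengthens the result of Cox and Fuchs. Let $\mathcal S$ be a nonempty family of stationary subsets of $[H_\kappa]^\omega$, and let $\langle A_i\mid i<\omega_1\rangle$ be pairwise disjoint stationary sets. Their poset [5, §3] adds, by countable initial segments, a listing $\langle S_i\mid i<\omega_1\rangle$ of $\mathcal S$ and a continuous $\in$-increasing sequence $\langle N_\alpha\rangle$ with union $H_\kappa^V$, such that $N_\alpha\in S_i$ whenever $\alpha\in A_i$. When the poset is stationary preserving, an $M$-generic filter gives such sequences for $\mathcal S\cap M$ and $M\cap H_\kappa$.

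*We can arrange in addition that, for each $T\subseteq[H_\kappa]^\omega$ in $M$ and all but finitely many $i$, if $(T\cap S_i){\restriction}A_i$ is stationary, then so is $\operatorname{tr}(T)\cap A_i$.*

Suppose that $p$ specifies $S_i$, that $b\subseteq A_i$, and that $(T\cap S_i){\restriction}b$ is stationary. The last step in the proof of Lemma 1.1 works below $p$, since the only requirement on the top model $N$ at a position in $A_i$ is that $N\in S_i$. Thus $p$ forces that $\operatorname{tr}(T)\cap b$ is stationary. Now use (F2) and Theorem 1.1, as in the proof of Theorem 1.2. ∎

## §3 Optimality

Both results of this section use the method of Beaudoin [3] and Magidor, as adapted to MM by Cox and Sakai [6]. A counterexample is added by initial segments, and MM is shown to survive. Assume MM in $V$, and list the stationary subsets of $\omega_1$ as $\langle B_\xi\mid\xi<\omega_2\rangle$, with $B_0=\omega_1$.

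Suppose we are given sets $Y_\beta\subseteq H_{\omega_2}$ for $\beta<\omega_2$, a further symbol $*$, and a property $\Phi$ of functions whose domain is an ordinal of cofinality $\omega_1$. Assume that $\Phi(q)$ holds whenever $q$ takes the value $*$ on a club. Let $Q$ consist of the functions $q$ such that:

- $\operatorname{dom}q$ is an ordinal below $\omega_2$;
- $q(\beta)\in Y_\beta\cup\{*\}$ for all $\beta\in\operatorname{dom}q$;
- $\Phi(q{\restriction}\gamma)$ holds for all $\gamma\le\operatorname{dom}q$ of cofinality $\omega_1$.

Order $Q$ by extension. If $g$ is an $M$-generic filter for an iteration that begins with $Q$, write $q_g$ for the union of its first coordinates.

**Lemma 3.1.** *The poset $Q$ is $\sigma$-closed, adds a function with domain $\omega_2$, and adds no $\omega_1$-sequences of ordinals.*

*Suppose that, for every $Q$-name $\dot R$ for a stationary preserving poset, there is a stationary preserving iteration $Q*\dot R*\dot R'$ with the following property: whenever $M,g$ are as in (F3) for this iteration, $M$ contains the parameters defining it, and $M\cap\omega_2$ has cofinality $\omega_1$, then $\Phi(q_g)$ holds. Then $Q$ preserves MM.*

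**Proof.** A condition can be extended to any length below $\omega_2$ by appending $*$'s. The union of a descending $\omega$-sequence of conditions is a condition. To meet $\aleph_1$ dense open sets, build a strictly descending $\omega_1$-sequence, appending $*$ immediately after the union at each countable limit stage. The final union takes the value $*$ on a club, so it is a condition.

For the second part, let $q_0\in Q$ and $\dot R$ be given, together with names $\dot D_\xi$, for $\xi<\omega_1$, for dense subsets of $\dot R$. Use (F3) to obtain $M$ containing these objects and $g$ containing $(q_0,1,1)$. The function $q_g$ has domain $M\cap\omega_2$, and by hypothesis it is a condition. If $G$ is $Q$-generic and contains $q_g$, then
$$\{\dot r^G\mid(q,\dot r,\dot r')\in g\text{ for some }q,\dot r'\}$$
is directed and meets every $\dot D_\xi^G$. Since $q_0$ was arbitrary, $Q$ forces MM. ∎

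The first theorem shows that every error set allowed by the Main Theorem can be unavoidable.

**Theorem 3.1.** *Every model of MM has a forcing extension with the same $H_{\omega_2}$ in which MM holds and there is a set $z$ with the following property.*

*Let $\langle A_i\mid i<\omega_1\rangle$ be pairwise disjoint subsets of $\omega_1$. Let $M\prec H_\theta$ contain $z$, $\kappa$ and $\langle A_i\rangle$, and let $\langle N_\alpha\mid\alpha<\omega_1\rangle$ be a chain with union $M\cap H_\kappa$. Then every finite subset of $\{i\mid A_i\text{ is stationary}\}$ equals $\operatorname{err}(T)$ for some $T\subseteq[H_\kappa]^\omega$ in $M$.*

**Proof.** Let $Y_\beta=\omega_2$. For $q$ with domain $\gamma$, choose an increasing continuous sequence $\langle\gamma_\alpha\mid\alpha<\omega_1\rangle$ cofinal in $\gamma$. Let $\Phi(q)$ say:

> For every finite $F\subseteq\gamma$ there is $\xi<\gamma$ such that $B_\xi\cap B_\eta$ is stationary for all $\eta\in F$, and $\{\alpha\in B_\xi\mid q(\gamma_\alpha)=\xi\}$ is nonstationary.

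This does not depend on the choice of the sequence. If $q$ takes the value $*$ on a club, then $\xi=0$ is a witness. Let $c$ be the generic function added by $Q$, and put $z=(c,\langle B_\xi\rangle)$.

Each set $E_\xi=\{\beta<\omega_2\mid\operatorname{cf}\beta=\omega,\ c(\beta)=\xi\}$ is stationary. To see this, take a descending $\omega$-sequence of conditions whose lengths are interleaved with ordinals they force into a given club, and append $\xi$ to its union. By [7, Example 2.2], the set $\{N\in[H_\kappa]^\omega\mid\sup(N\cap\omega_2)\in E_\xi\}$ is projective stationary.

Given $M$ and the chain, put $\gamma=M\cap\omega_2$ and $\gamma_\alpha=\sup(N_\alpha\cap\omega_2)$. Let $I$ be a finite set of indices of stationary sets $A_i$. Each of these sets is $B_\eta$ for some $\eta<\gamma$. Let $\xi$ be given by $\Phi(c{\restriction}\gamma)$ for these $\eta$, and put
$$T=\Bigl\{N\in[H_\kappa]^\omega\Bigm|\sup(N\cap\omega_2)\in E_\xi,\ \ N\cap\omega_1\in B_\xi\cap\bigcup_{i\in I}A_i\Bigr\}.$$
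Then $T\in M$, the set $T{\restriction}A_i$ is stationary exactly when $i\in I$, and $\operatorname{tr}(T)$ is nonstationary. So $\operatorname{err}(T)=I$.

It remains to verify the hypothesis of Lemma 3.1. After $Q*\dot R$, collapse $\lambda=\omega_2^V$ to size $\aleph_1$ with countable conditions, obtaining $W$. If $\operatorname{cf}\lambda=\omega$ in $W$, do nothing further. Otherwise fix an increasing continuous sequence $\langle\lambda_\alpha\mid\alpha<\omega_1\rangle$ cofinal in $\lambda$, and define the pairwise disjoint sets
$$t_\xi=\{\alpha\in B_\xi\mid c(\lambda_\alpha)=\xi\}\qquad(\xi<\lambda).$$

Call an old set $e$ *covered* if there is a finite $F_e\subseteq\lambda$ such that $e\setminus\bigcup_{\xi\in F_e}t_\xi$ is nonstationary and $e\subseteq B_\xi$ for all $\xi\in F_e$. If an old set is included in finitely many $t_\xi$ modulo a nonstationary set, then it has a covered subset. Indeed, shrink it in $V$ so that it is included in or disjoint from each relevant $B_\xi$, and discard the indices of the second kind.

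Let $\mathcal E$ be a maximal family of covered sets with pairwise nonstationary intersections. Fix the witnesses $F_e$, and put $\Sigma=\bigcup_{e\in\mathcal E}F_e$.

**Claim.** *Given old sets $b_0,\dots,b_k$, there are infinitely many $\xi\in\lambda\setminus\Sigma$ such that every $B_\xi\cap b_j$ is stationary.*

If $b_j$ meets some $e_j\in\mathcal E$ in a stationary set, replace $b_j$ by $b_j\cap e_j$. In $V$, choose pairwise disjoint stationary sets $b_j^n\subseteq b_j$, for $j\le k$ and $n<\omega$. For $n\ge1$, put $b^n=\bigcup_jb_j^n$.

No $e\in\mathcal E$ is included in $b^n$. Otherwise $e$ would meet some $b_j^n$ in a stationary set, so that $e=e_j$; but $b_j^0\subseteq e_j$ is disjoint from $b^n$. Hence the indices of the sets $b^n$ lie outside $\Sigma$, which proves the Claim.

Add a generic set $K\subseteq\lambda\setminus\Sigma$ by finite partial characteristic functions. By the Claim and genericity, for every finite $F\subseteq\lambda$ there is $\xi\in K$ such that $B_\xi\cap B_\eta$ is old for all $\eta\in F$. Put $Y=\omega_1\setminus\bigcup_{\xi\in K}t_\xi$.

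We check that $Y\cap b$ is stationary for every old $b$. If $b\cap e$ is stationary for some $e\in\mathcal E$, this follows from $F_e\cap K=\emptyset$. Otherwise, by the maximality of $\mathcal E$, the set $b$ is not included in finitely many $t_\xi$ modulo a nonstationary set. Given a finite condition $s$ and a club $D\in W$, choose
$$\alpha\in(b\cap D)\setminus\bigcup_{\xi\in\operatorname{dom}s}t_\xi.$$
At most one $t_\xi$ contains $\alpha$, and we can extend $s$ to keep that $\xi$ out of $K$. This forces $\alpha\in Y$. The forcing is ccc, so every club in $W[K]$ includes one from $W$. Hence $Y\cap b$ is stationary.

Finally, shoot a club through $Y$. The whole iteration is stationary preserving, and it makes $t_\xi$ nonstationary for all $\xi\in K$. Suppose that $M,g$ are as in Lemma 3.1. Since $M\cap\omega_2$ has uncountable cofinality, $\bar M[\bar g]$ falls under the second case of the construction. Its generic function is $q_g$, and its versions of $K$ and the final club witness $\Phi(q_g)$. ∎

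**Corollary 3.1.** *In the model of Theorem 3.1, let $J$ be an ideal on $\omega_1$ containing the nonstationary sets. The $J$-positive subsets of $[H_\kappa]^\omega$ reflect diagonally if and only if $J$ is dense.*

**Proof.** One direction is Example 2.2. For the other, let $A_0$ be a stationary set with no stationary subset in $J$, and let $A_i=\emptyset$ for $i>0$. For any $M$ and chain as in Theorem 3.1, there is $T\in M$ with $\operatorname{err}(T)=\{0\}$. Then $T{\restriction}A_0$ belongs to $M$, is $J$-positive, and has nonstationary trace. ∎

We turn to names. The axiom $\mathrm{MA}^{+n}(\sigma\text{-closed})$ says that, given a $\sigma$-closed poset, $\aleph_1$ dense sets and $n$ names for stationary subsets of $\omega_1$, some filter meets the dense sets and interprets all the names as stationary sets. The next theorem shows that in Theorem 1.1 fullness cannot be weakened to stationarity.

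We need two further facts.

**(F5)** Under $\mathrm{MA}_{\aleph_1}$, any $\aleph_1$ stationary subsets of $\omega_1$ have pairwise disjoint stationary subsets. This combines results of Baumgartner, Hajnal and Máté [2] and Taylor [14].

**(F6)** If $U$ is a tree of height $\omega_1$ and size $\aleph_1$, some proper poset adds $\sigma:U\to\omega$ such that $t$ and $u$ are comparable whenever $s\le t$, $s\le u$ and $\sigma(s)=\sigma(t)=\sigma(u)$. This is due to Baumgartner [1, §7].

Given such a $\sigma$, every uncountable branch is generated by $\{t\ge s\mid\sigma(t)=\sigma(s)\}$ for one of its nodes $s$. So there are at most $\aleph_1$ such branches, and no larger model with the same $\omega_1$ has a new one.

**Theorem 3.2.** *Assume MM, and let $\langle A_n\mid n<\omega\rangle$ be a partition of $\omega_1$ into stationary sets. In some forcing extension satisfying MM, there are a $\sigma$-closed poset $P$, a $P$-name $\dot t$, and $\aleph_1$ dense subsets of $P$ such that:*

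(1) *$P$ forces that $\dot t\cap A_n$ is stationary for every $n$;*

(2) *for every filter $g$ meeting the dense sets, $\dot t^g\cap A_n$ is stationary for at most one $n$.*

*In particular, if MM is consistent, it does not imply $\mathrm{MA}^{+2}(\sigma\text{-closed})$.*

**Proof.** For each countable limit ordinal $\delta$, choose a cofinal set $L_\delta\subseteq\delta$ of order type $\omega$. By splitting each $A_n$ into $\aleph_1$ stationary sets, arrange that $\{\delta\in A_n\mid\min L_\delta>\beta\}$ is stationary for all $n<\omega$ and $\beta<\omega_1$.

For $\nu<\omega_2$, use (F5) to choose complementary sets $X_{2\nu},X_{2\nu+1}\subseteq\omega_1$, both meeting every $B_\xi$ with $\xi<\nu$ in a stationary set. Thus for each stationary $b$, the set $b\setminus X_\mu$ is stationary for all sufficiently large $\mu<\omega_2$.

Let $P$ consist of the strictly increasing functions from countable ordinals into $\omega_2$, ordered by extension. It is $\sigma$-closed. Let $Y_\beta$ consist of those $s\in P$ such that $\delta=\operatorname{dom}s$ is a limit ordinal, $\sup\operatorname{ran}s=\beta$, and
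$$\delta\in X_{s(\xi)}\quad\text{for all }\xi\in L_\delta.\tag{$\dagger$}$$
For $q$ with domain $\gamma$ and a strictly increasing cofinal $f:\omega_1\to\gamma$, put
$$t_f=\{\delta<\omega_1\mid\delta\text{ is a limit ordinal and }q(\sup f''\delta)=f{\restriction}\delta\}.$$
Let $\Phi(q)$ say that for every such $f$ there is $n$ for which $t_f\setminus A_n$ is nonstationary. If $q$ takes the value $*$ on a club, then every $t_f$ is nonstationary, so $\Phi(q)$ holds.

Force with the resulting $Q$, and let $d$ be the generic function. The poset $P$ is unchanged. Let $\dot t$ name the set $t_f$ computed from $d$ and the $P$-generic function $f$.

A filter $g\subseteq P$ containing conditions of arbitrarily large countable length has as its union a function $f:\omega_1\to\omega_2$. This function belongs to $V$, and $\dot t^g=t_f$. So (2) follows from $\Phi(d{\restriction}\sup\operatorname{ran}f)$.

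**Claim 1.** *Statement (1) holds.*

Work in $V$. Let $(q_0,p_0)\in Q\times P$, let $\dot C$ name a club in $\omega_1$, and let $n<\omega$. Choose regular cardinals $\chi\ll\theta$, with $\chi$ large. Take a countable $N\prec H_\theta$ containing $\chi$ and all these objects, such that $\delta=N\cap\omega_1\in A_n$ and $\min L_\delta>\operatorname{dom}p_0$.

We build a descending sequence $(q_k,p_k)$ in $N$ meeting every dense set in $N$, while maintaining
$$\delta\in X_{p_k(\xi)}\quad\text{for all }\xi\in L_\delta\cap\operatorname{dom}p_k.$$
Given $(q_k,p_k)$ and a dense set $D\in N$, choose a countable $N'\prec H_\chi$ in $N$ containing them and $Q\times P$. The set $L_\delta\cap N'$ is finite. Go through its points $\xi\ge\operatorname{dom}p_k$ in increasing order. At each one, extend the current function inside $N'$ to domain $\xi$, choose a large enough $\nu\in N'\cap\omega_2$, and assign to $\xi$ a value $\mu\in\{2\nu,2\nu+1\}$ with $\delta\in X_\mu$. After this, extend the resulting pair to a member of $D\cap N'$. This last extension involves no further point of $L_\delta$.

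Put $s=\bigcup_kp_k$ and $\beta=\sup(N\cap\omega_2)$. By genericity, $\operatorname{dom}s=\delta$, $s\in Y_\beta$, and $\bigcup_kq_k$ has domain $\beta$. The condition $\bigl(\bigcup_kq_k\cup\{(\beta,s)\},\,s\bigr)$ forces $\delta\in\dot C\cap\dot t\cap A_n$. This proves Claim 1.

We now verify the hypothesis of Lemma 3.1. After $Q*\dot R$, collapse $\lambda=\omega_2^V$ to size $\aleph_1$ with countable conditions. If $\operatorname{cf}\lambda=\omega$, stop. Otherwise apply (F6) to the tree $U$ consisting of the conditions of $P$, as defined in $V$, under inclusion. This tree now has size $\aleph_1$. Call the resulting model $W$.

List without repetition, as $\langle f_\nu\rangle$ in order type at most $\omega_1$, all cofinal functions $\omega_1\to\lambda$ whose proper initial segments lie in $U$. Compute the sets $t_{f_\nu}$ from $d$.

For distinct $f,f'$ in the list, club many $\delta$ satisfy $\sup f''\delta=\sup(f')''\delta$ and $f{\restriction}\delta\ne f'{\restriction}\delta$. So $t_f\cap t_{f'}$ is nonstationary. By a diagonal intersection, there is a club $D_0$ such that the sets
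$$t_\nu=(t_{f_\nu}\cap D_0)\setminus(\nu+1)$$
are pairwise disjoint.

**Claim 2.** *For each $f$ in the list, every old set $b$ has an old subset disjoint from $t_f$.*

In $V$, put $b_\xi=\{\delta\in b\mid\xi\in L_\delta\}$. By Fodor's lemma, the set $\Xi$ of those $\xi$ for which $b_\xi$ is stationary is unbounded in $\omega_1$. Since $\lambda$ is regular in $V$, there is $\mu^*<\lambda$ such that $b_\xi\setminus X_\mu$ is old for all $\xi\in\Xi$ and $\mu^*\le\mu<\lambda$. Choose $\xi\in\Xi$ with $f(\xi)\ge\mu^*$. By $(\dagger)$, the old set $b_\xi\setminus X_{f(\xi)}$ is disjoint from $t_f$. This proves Claim 2.

Add by finite conditions a function $\varepsilon$ from the index set of the list into $\omega$, and put
$$Y=\omega_1\setminus\bigcup_\nu\bigl(t_\nu\setminus A_{\varepsilon(\nu)}\bigr).$$
Let $b$ be old, let $s$ be a finite condition, and let $D\in W$ be a club. Applying Claim 2 finitely many times, we find $\alpha\in b\cap D$ outside every $t_\nu$ with $\nu\in\operatorname{dom}s$. If $\alpha$ lies in some $t_\nu$, extend $s$ by sending that unique $\nu$ to the $n$ with $\alpha\in A_n$. This forces $\alpha\in Y$. Since the forcing is ccc, $Y\cap b$ is stationary.

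Shoot a club through $Y$. The whole iteration is stationary preserving, and it makes $t_{f_\nu}\setminus A_{\varepsilon(\nu)}$ nonstationary for every $\nu$.

Finally, let $M,g$ be as in Lemma 3.1, with $\gamma=M\cap\omega_2$ of cofinality $\omega_1$. In $V$, let $f:\omega_1\to\gamma$ be strictly increasing and cofinal, and compute $t_f$ from $q_g$. We may assume that $t_f$ is unbounded.

For $\delta\in t_f$, the function $f{\restriction}\delta$ is a value of $q_g$, so it belongs to $M$. Hence $f$ is a branch through $U\cap M$, which is the collapsed copy of $U$. By the remark after (F6), $f$ is definable from one of its initial segments and the copy of $\sigma$ in $\bar M[\bar g]$. It therefore occurs in the copy of the list $\langle f_\nu\rangle$. So $\bar M[\bar g]$ contains a club disjoint from $t_f\setminus A_n$ for some $n$. Thus $\Phi(q_g)$ holds, and $Q$ preserves MM. ∎
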